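\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\on}{\operatorname}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ap}{\mathcal{A}^{\on{Preq}}}
\newcommand{\As}{\mathcal{A}^{\on{Spin}}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\renewcommand{\t}{\mathfrak{t}}
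\newcommand{\Cl}{\C\on{l}}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\Spin}{\on{Spin}}
\newcommand{\da}{\dasharrow}
\newcommand{\qu}{/\kern-.7ex/}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Group-valued moment maps for arbitrary compact groups]{Localization and reduction for group-valued moment maps of arbitrary compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any compact Lie group, possibly disconnected or with non-trivial fundamental group. We prove that the quantization of quasi-Hamiltonian $G$-spaces, defined as a push-forward in twisted $K$-homology, commutes with reduction. This holds at every conjugacy class, with no regularity assumption on the moment map. We also obtain a fixed point formula for all multiplicities. Both results were known for simply connected groups.
\end{abstract}
\maketitle

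\section{Introduction}
The quantization of a compact Hamiltonian $G$-space can be computed in two ways. The Atiyah-Segal-Singer theorem gives its character in terms of fixed point manifolds, and the `quantization commutes with reduction' theorem \cite{MS,PV} gives its multiplicities in terms of symplectic quotients. Neither requires an assumption on the topology of the compact group $G$.

For a pre-quantized q-Hamiltonian $G$-space $(M,\omega,\Phi)$, with moment map $\Phi\colon M\to G$, Meinrenken \cite{M} defined the quantization as
\[ \Q(M)=\Phi_*[M]\in K_0^G(G,\A),\qquad \A=\Ap\otimes\As. \]
If $G$ is simply connected, the target is the fusion ring and both methods are again available. The fixed point formula is the main result of \cite[Section 5]{M}, and quantization commutes with reduction by Alekseev-Meinrenken-Woodward \cite{AMW}. The extension of the latter result to non-simply connected groups is posed as an open question in \cite[Section 4.3]{M}.

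In this paper we extend both theorems to all compact Lie groups. The group $K_0^G(G,\A)$ need no longer be a quotient of $R(G)$, and a conjugacy class $\Co=G.a$ may have several irreducible pre-quantizations. These are given by projective representations $\pi$ of $\pi_0(G_a)$. We call the pairs $\lambda=(\Co,\pi)$ \emph{labels}, and write $\tau_\lambda$ for their quantizations. Our results are as follows.
\begin{enumerate}
\item[(i)] \emph{Quantization commutes with reduction} (Theorem \ref{th:qr}). The $\tau_\lambda$ are a basis of $K_0^G(G,\A)$, and
\[ \Q(M)=\sum_\lambda \Q(M_\lambda)\,\tau_\lambda. \]
Here $M_\lambda$ is the possibly singular quotient $\Phi^{-1}(\Co)/G$, with the pre-quantum bundle determined by $\pi$.
\item[(ii)] \emph{Localization} (Theorem \ref{th:fix}). The coefficient of $\tau_\lambda$ is a finite sum
\[ \frac{1}{|\pi_0(G_a)|}\sum_{w\in\pi_0(G_a)}\frac{1}{|\Sigma_w|}\sum_{g\in\Sigma_w^{\on{reg}}}\Delta(g)\sum_F \Q(F,g) \]
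of Atiyah-Segal-Singer contributions $\Q(F,g)$, for regular elements $g$ from all components of $G_a$. As in \cite{M}, this also holds for twisted $\Spin_c$-manifolds that are not q-Hamiltonian.
\end{enumerate}
The terms with $w\neq 1$ have no counterpart for simply connected groups, and are needed already for $\on{SO}(3)$. Since $G$ may be disconnected, the results cover the twisted q-Hamiltonian spaces of \cite{BY,Ze}. We take $\Ap$ to be trivially graded, as in the applications of \cite{M}. For groups that are not connected and semi-simple, the definition of pre-quantization is supplemented by a Kostant condition (Section \ref{subsec:preq}).

We will realize the coefficient of $\tau_\lambda$ as a pairing with a twisted $K$-theory class, equivariant for a \emph{finite} subgroup of $G_a$. This gives (ii). A Fourier transform turns the pairing into an index on a non-compact covering, where a torus acts and the Witten deformation applies. The inequality needed for (i) comes from a monotonicity property of the twisted $\Spin_c$-structure. The simply connected case of (i) is not used.

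The closest earlier work is that of Loizides-Meinrenken-Song \cite{LMS}, Loizides-Song \cite{LS1,LS2} and Loizides \cite{Lo}. They introduced the covering of the pre-image of a tubular neighborhood of the maximal torus, with its Bott element. For simply connected $G$ they related the resulting index to $\Q(M)$, and applied the Witten deformation together with a weight inequality for the affine root system (see \cite[Section 6.4]{LS2}). We use these ideas throughout. Our estimate is modeled on Tian-Zhang \cite{TZ}, and the passage from the torus to the stabilizer on Paradan \cite{Pa}. The role of the components of centralizers is familiar from Freed-Hopkins-Teleman \cite{FHTc,FHT}, whose computation of the twisted $K$-groups we use. The papers \cite{KM,M2} quantize certain moduli spaces for non-simply connected groups, by viewing them as q-Hamiltonian spaces for the universal cover. We do not evaluate our formula for moduli spaces here.

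\tableofcontents

\section{The quantization map}
In this Section we set up the quantization for an arbitrary compact Lie group $G$, with an invariant inner product $B$ on $\g$ identifying $\g^*\cong\g$.

\subsection{Conventions}
We follow \cite{M} for Dixmier-Douady (DD) bundles and Morita morphisms. We allow tensor products of DD bundles with $\Cl(\R)$, so that $[M]\in K_0^G(M,\Cl(TM))$ is defined in any dimension. Left and right Clifford modules are identified by the canonical anti-automorphism, and $c(v)^2=-|v|^2$. Generating vector fields are $\xi_M(m)=\frac{d}{du}|_{u=0}\exp(-u\xi).m$. On a vector of weight $\mu$, the element $\xi$ acts by $2\pi i\la\mu,\xi\ra$.

Signs are such that integral coadjoint orbits quantize to the corresponding irreducible representations. Thus a pre-quantum line bundle has the value of the moment map as its weight at a fixed point. The anti-canonical bundle of the orbit through $\zeta$ has weight $\sum_{\la\alpha,\zeta\ra>0}\alpha$ at $\zeta$.

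A \emph{cycle} for a $G$-DD bundle $\A\to G$ is a compact $G$-manifold $M$ with an equivariant map $\Phi\colon M\to G$ and an equivariant bundle $\F$ of graded $\Phi^*\A-\Cl(TM)$ bimodules of finite multiplicity. For instance, $\F$ may be a Morita morphism tensored with a vector bundle. A cycle defines a class $\Phi_*[M]\in K_0^G(G,\A)$.

\subsection{Twisted $\Spin_c$-structures and cross-sections}
Alekseev-Meinrenken \cite[Sections 5, 6]{AM} associate a DD bundle to any linear Dirac structure on a vector bundle, and a Morita morphism to any strong Dirac morphism. The construction is equivariant for compact groups, and compatible with pull-backs, direct sums and composition. It takes the Dirac structure $TM$ to $\Cl(TM)$. It takes the morphism $(0,\omega)$ from a symplectic vector bundle to the zero bundle to the standard spinor module.

The Cartan-Dirac structure $E_G$ gives the bundle $\As\to G$. In left trivialization, its fiber at $g$ is the Lagrangian subspace attached to $\Ad_g\in\on{O}(\g)$. For a q-Hamiltonian space, $(d\Phi,\omega)$ is a strong Dirac morphism from $TM$ to $E_G$, giving
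\[ (\Phi,\Sp)\colon (M,\Cl(TM))\da (G,\As). \]
None of this uses that $G$ is connected. Over components with $\det\Ad_g=-1$, where $\dim M$ is odd, we first add the Dirac structure $\R$ to both sides and then tensor with $\Cl(\R)$. The bundle $\As$ is pulled back from a multiplicative bundle on $\on{O}(\g)$. Hence its real DD class, on every component, is the class of the Cartan 3-form of a non-negative invariant bilinear form.

Fix $a\in G$ and put
\[ H=G_a,\qquad V=\h^\perp,\qquad \Co=G.a. \]
Left translation identifies $T_a\Co$ with $V$. Let $U_a=\{a\exp\zeta\,|\ \zeta\in\h,\ |\zeta|<\delta\}$ be a small slice. Equivariant DD bundles over $U_a$ will be identified with their fiber at $a$, by radial contraction.

The cross-section $X=\Phi^{-1}(U_a)$ is a Hamiltonian $H$-space \cite{AMM}. Its moment map is $\Phi_X=\log(a^{-1}\Phi)$, and its symplectic form is $\omega_X=\omega|_X-\Phi_X^*\varpi$, where $\varpi$ is the 2-form on $\h$ from \cite[Section 3.1]{M}. Let $\Sp_X$ be its standard spinor module. We have $TM|_X=TX\oplus V$, where the second summand is spanned by the vector fields generated by $V$, and is identified with $V$ by $d\Phi$ and left translation. Write $\Sp^\Co$ for the twisted $\Spin_c$-structure of $\Co$.

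\begin{lemma}\label{lem:cross}
For $\delta$ sufficiently small, depending only on $a$, there is an $H$-equivariant 2-isomorphism $\Sp|_X\simeq \Sp_X\otimes\Sp^\Co_a$.
\end{lemma}
\begin{proof}
For $b\in U_a$, the map $\Ad_b$ preserves $\h$ and $V$, so $E_G|_{U_a}=E_H\oplus E'$. By the moment map condition, $TX$ and $V$ are $\omega$-orthogonal, and $\omega|_V$ depends only on the value of $\Phi$. Hence $(d\Phi,\omega)|_X$ is a direct sum of strong morphisms $TX\da E_H$ and $V\da E'$. The second is pulled back from $U_a$ and is independent of $M$.

At $a$ we have $E_H=\h^*$ and $\varpi=0$. So for small $\delta$, the pair $(0,-\varpi)$ is a strong morphism from $E_H|_{U_a}$ to the zero bundle. Its composition with $TX\da E_H$ is $(0,\omega_X)$. Therefore $\Sp|_X\simeq\Sp_X\otimes\Phi^*\mathcal{K}$, where $\mathcal{K}$ is a Morita isomorphism from $\Cl(V)$ to $\As$ over $U_a$, independent of $M$. It is determined by its fiber at $a$. Taking $M=\Co$, so that $X=\{a\}$, identifies this fiber as $\Sp^\Co_a$.
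\end{proof}

\subsection{Pre-quantization}\label{subsec:preq}
Let $\Ap\to G$ be a trivially graded $G$-DD bundle whose class is an integral lift of the equivariant Cartan class $[\eta_G]$. Write $\Ap_a=\mathbb{K}(\mathsf{H}_a)$. The stabilizer $G_a$ acts on $\mathsf{H}_a$ through a central extension $\widehat G_a$. As pointed out in \cite[Section 3.2]{M}, a relative cohomology class does not fix the action on a pre-quantum bundle if $G$ is not semi-simple. We remove this ambiguity as follows.

\begin{definition}
A \emph{level} is a bundle $\Ap$ as above, with a $G$-equivariant family of splittings $\sigma_a\colon\g_a\to\widehat\g_a$ such that for small $\zeta\in\g_a$,
\begin{equation}\label{eq:norm}
\sigma_{a\exp\zeta}=\sigma_a+2\pi i\,B(\zeta,\cdot)\quad\text{on }\g_{a\exp\zeta}.
\end{equation}
A \emph{pre-quantization} of $M$ is a trivially graded equivariant Morita morphism $(\Phi,\E)\colon(M,\C)\da(G,\Ap)$ lifting $[(\omega,\eta_G)]$ and satisfying the \emph{Kostant condition}: $\g_m$ acts on $\E_m$ through $\sigma_{\Phi(m)}$, for all $m\in M$.
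\end{definition}

Only the Kostant condition enters our proofs. We therefore also admit pre-quantizations \emph{of higher rank}, meaning trivially graded equivariant bundles $\E$ of $\Phi^*\Ap$-modules of finite multiplicity that satisfy this condition. In either case, $\Q(M)$ is the class of the cycle $\F=\Sp\otimes\E$ for $\A=\Ap\otimes\As$. For the groups considered in \cite{M}, no new condition has been imposed:

\begin{proposition}
If $G$ is connected and semi-simple, there are canonical splittings $\sigma_a$, and the Kostant condition is automatic for every $\E$ lifting $[(\omega,\eta_G)]$.
\end{proposition}
\begin{proof}
The splitting $\sigma_e$ is unique. Let $T$ be a maximal torus and $a=\exp\xi$ with $\xi\in\t$. The path $\exp(u\xi)$, $u\in[0,1]$, identifies the restrictions of $\widehat G_e$ and $\widehat G_a$ to $T$. Put $\sigma_a|_\t=\sigma_e+2\pi iB(\xi,\cdot)$.

Suppose $m\in\Phi^{-1}(a)$ is fixed by a subtorus $T_1\subset T$. The action of $\t_1$ on $\E_m$ differs from $\sigma_e$ by the pull-back of the relative class to $H^3_{T_1}([0,1],\{0,1\};\R)=\t_1^*$. (The trivialization at $e$ is rationally unique, since $H^2_G(\on{pt},\R)=0$.) This pull-back is found by integrating along the path the part of $\eta_G$ that is linear on $\g$. The result is $B(\xi,\cdot)$, the sign being that of the exponential correspondence in \cite[Section 3.2]{M}.

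The same calculation for closed paths shows that $\sigma_a|_\t$ is independent of $\xi$. It is thus invariant under the normalizer of $T$ in $G_a$, and extends uniquely to an invariant splitting over $\g_a$. Every maximal torus of $G_a$ is a maximal torus of $G$ containing $a$. So \eqref{eq:norm} and the Kostant condition may be checked on such tori, where we have just verified them.
\end{proof}

\subsection{Conjugacy classes}
A \emph{label} $\lambda$ is a conjugacy class $\Co=G.a$ with an isomorphism class of irreducible pre-quantizations $\E_\lambda$, possibly of higher rank. Thus $\E_{\lambda,a}=\mathsf{H}_a\otimes\pi$, where $\pi$ is an irreducible representation of $\widehat G_a$ on which the central circle has weight $-1$ and $\sigma_a(\g_a)$ acts trivially. Let $\tau_\lambda\in K_0^G(G,\A)$ be the quantization of $(\Co,\E_\lambda)$.

\begin{theorem}[Freed-Hopkins-Teleman]\label{th:fht}
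The group $K_0^G(G,\A)$ is free abelian, and its rank is the number of labels.
\end{theorem}

This is the computation in \cite[Theorems 2 and 4, and Chapter III]{FHT}, which is valid for all compact groups. The translation is as follows. Fix a component of $G$, a point $f$ in it, and a maximal torus $T\subset G_f$. The twisting is regular by \eqref{eq:pos} below. After Poincar\'e duality, \cite{FHT} gives a basis for the summand of this component and its conjugates. It is indexed by the orbits of regular weights under the extended affine Weyl group, together with irreducible modules over their stabilizers, twisted by $\A\otimes\Cl(\t^\perp)$. After the usual shift by $\rho$, these orbits are the conjugacy classes of those $a\in fT$ for which $\sigma_a$ integrates over $T$. The stabilizer is then $\pi_0(G_a)$. The bimodule $\D_0$ of Section \ref{subsec:torus} identifies the twisting with that defined by $\Ap_a$. Hence the basis is indexed by the labels.

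\subsection{Symplectic quotients}
Let $X$ be a Hamiltonian $H$-space with compact zero level $Z$, for any compact group $H$. By the local normal form,
\begin{equation}\label{eq:perp}
B(\Phi_X(x),\h_x)=0\quad\text{for all $x$ near $Z$.}
\end{equation}
Hence the vector field $\kappa_X(x)=\Phi_X(x)_X(x)$ vanishes, near $Z$, only on $Z$. For an equivariant vector bundle $\LL$, the symbol $c(p-\kappa_X)$, $p\in TX$, on $\Sp_X\otimes\LL$ is transversally elliptic \cite{At} near $Z$. Following \cite{Pa,PV}, we define $\Q(X\qu H,\LL)\in\Z$ as the invariant part of its index.

If $0$ is a regular value, this is the Riemann-Roch number of the orbifold $Z/H$ with coefficients in $\LL|_Z/H$. For singular values and pre-quantum line bundles, it is the Meinrenken-Sjamaar number, computed by passing to a nearby quasi-regular value. See \cite{PV}, where $H$ is allowed to be disconnected.

Now let $M$ be a pre-quantized q-Hamiltonian space, $\lambda$ a label, and $X$ the cross-section at $a$. Then $M_\lambda=\Phi^{-1}(\Co)/G=X\qu H$, and we put
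\[ \LL_\lambda=\on{Hom}_{\Ap}(\E_{\lambda,a},\E|_X),\qquad \Q(M_\lambda)=\Q(X\qu H,\LL_\lambda). \]
If $\E$ has rank one, then $\LL_\lambda$ is the pre-quantum line bundle of $X$ tensored with $\pi^*$.

\section{Multiplicities}\label{sec:mult}
Throughout this Section we fix a label $\lambda$. We will construct a homomorphism $m_\lambda\colon K_0^G(G,\A)\to\Z$ and express it as an index.

\subsection{Restriction to a torus}\label{subsec:torus}
Let $T$ be a maximal torus of $H=G_a$, with integral lattice $\Lambda$, and let $\t^\perp$ be the complement of $\t$ in $\g$. Let $K\subset H$ be the subgroup preserving $T$ and a Weyl chamber of $H$, and $\widehat K$ its pre-image in $\widehat G_a$. Then $K/T=\pi_0(H)$, and $H/K$ is the flag manifold of the identity component of $H$. Write $\n$ for $\h/\t$ with the $K$-invariant complex structure given by the chamber, so that $\t^\perp=V\oplus\n$.

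Let $\UU$ be the product of $\t$ with a small ball in $\t^\perp$. The $K$-equivariant map
\[ \UU\to G,\qquad (\zeta,v)\mapsto a\exp(\zeta)\exp(v) \]
is a $\Lambda$-covering of a tubular neighborhood of $aT$. Contracting $\UU$ to the origin identifies the pull-back of $\A$ with the constant bundle $\A_a$.

Let $S_V$ be the standard spinor module for $V\oplus V$, the tangent space of $T^*(G/H)=G\times_HV$ at the base point. The first copy of $V$ is tangent to $G/H$, and the second to the fiber. Using the second copy, define
\begin{equation}\label{eq:T}
\D_0=\on{Hom}_{\Cl(V)}(\Sp^\Co_a\otimes\mathsf{H}_a,\ S_V)\otimes\wedge\n,\qquad \T_0=\D_0\otimes\pi^*.
\end{equation}
With the first copy of $V$ acting on $S_V$, the space $\D_0$ is a $\widehat K$-equivariant Morita isomorphism $\A_a\da\Cl(\t^\perp)$, and $\T_0$ is a $K$-equivariant bimodule. Denote by $\D,\T$ their constant extensions over $\UU$.

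For $\gamma\in\Lambda$, the fibers of $\D$ at $0$ and at $\gamma$ are bimodules over the same algebras. Up to parity, they differ by a character $\ell(\gamma)$ of $T$. This defines a $K$-equivariant homomorphism $\ell\colon\Lambda\to\Lambda^*$.

\subsection{A monotonicity property}
Suppose a torus acts on a Euclidean space $W$, and $\beta$ is in its Lie algebra. Put
\[ |W|_\beta=\tfrac12\sum_{\la\alpha,\beta\ra>0}\la\alpha,\beta\ra, \]
a sum over the weights of $W\otimes\C$. The spin lift of $\beta$ to $\Cl(W)$ has its eigenvalues in $2\pi i\,[-|W|_\beta,|W|_\beta]$. We say that an equivariant $\Cl(W)$-module has \emph{mean weight} $r$ if the action of every $\beta$ differs from its spin lift by the scalar $2\pi i\la r,\beta\ra$. Mean weights add under tensor products. For the spinor module of an invariant complex structure, $r$ is half the weight of $\det_\C W$, and hence
\begin{equation}\label{eq:cx}
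|\la r,\beta\ra|\le|W|_\beta.
\end{equation}

For $\zeta\in\t$, let $b=a\exp\zeta$ and $\h(\zeta)=\g_b$. Let $r(\zeta)\in\t^*$ be the mean weight of the module
\[ \T_\zeta\otimes_{\A_b}(\Sp^{G.b}_b\otimes\mathsf{H}_b) \]
over $\Cl(\t^\perp\oplus\h(\zeta)^\perp)$, with $\t$ acting on $\mathsf{H}_b$ through $\sigma_b$. At $\zeta=0$ this module is $\pi^*\otimes S_V\otimes\wedge\n$, and $S_V$ has mean weight zero. Thus
\begin{equation}\label{eq:r0}
|\la r(0),\beta\ra|\le|\h|_\beta.
\end{equation}

\begin{proposition}\label{prop:mono}
For all $\beta\in\t$,
\[ \la r(\beta)-r(0),\beta\ra\ \ge\ |\beta|^2+|\h|_\beta+|\h(\beta)|_\beta. \]
\end{proposition}
\begin{proof}
Let $\zeta'$ be close to $\zeta$. Apply Lemma \ref{lem:cross} at $b=a\exp\zeta$ to the conjugacy class of $a\exp\zeta'$. Its cross-section is the coadjoint $G_b$-orbit of $\zeta'-\zeta$. Together with \eqref{eq:norm}, this gives
\[ r(\zeta')-r(\zeta)=B(\zeta'-\zeta,\cdot)+\tfrac12\sum_{\la\alpha,\zeta'-\zeta\ra>0}\alpha, \]
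a sum over the $T$-weights of $\h(\zeta)\otimes\C$. So the function $f(u)=\la r(u\beta),\beta\ra-u|\beta|^2$ satisfies
\[ f(u')-f(u)=\on{sign}(u'-u)\,|\h(u\beta)|_\beta \]
for $u'$ sufficiently close to $u$. It is therefore non-decreasing. Its jumps to the right of $0$ and to the left of $1$ give the inequality.
\end{proof}

Since $r(\gamma)=r(0)+\ell(\gamma)$ for $\gamma\in\Lambda$, it follows that
\begin{equation}\label{eq:pos}
\la\ell(\gamma),\gamma\ra\ge|\gamma|^2.
\end{equation}
In particular $\ell$ is injective. By homogeneity and continuity, \eqref{eq:pos} holds for the linear extension of $\ell$ to $\t$.

\subsection{The homomorphism $m_\lambda$}
Choose a finite subgroup $\Gamma_0\subset\widehat K$ that maps onto $\pi_0(H)$. Such a subgroup exists in any extension of a finite group by a torus.

\begin{lemma}\label{lem:desc}
There is a $K$-invariant sublattice $\Lambda'\subset\Lambda$ of finite index such that $\D$ descends to a $\Gamma_0$-equivariant Morita isomorphism over $\UU/\Lambda'$.
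\end{lemma}
\begin{proof}
The obstruction to extending $\D_0$ over $aT\cong T$ is a class in
\[ H^3_{\Gamma_0}(T,e;\Z)\times H^1_{\Gamma_0}(T,e;\Z_2). \]
Its image in the torsion-free group $H^3(T,\Z)$ is zero, because Cartan 3-forms vanish on $aT$. In the spectral sequence $H^p(\Gamma_0,H^q(T,e))$, the remaining terms in degree three are $(p,q)=(1,2),(2,1)$, and both are killed by $|\Gamma_0|$. The $n$-th power map of $T$ acts on $H^q$ by $n^q$. Hence the obstruction pulls back to zero for $n=2|\Gamma_0|^2$, and $\D_0$ extends over $\UU/n\Lambda$. The pull-back of this extension to the equivariantly contractible space $\UU$ is isomorphic to $\D$.
\end{proof}

Fix such a descent. Then $\Lambda'$ acts on $\T$, compatibly with $\Gamma_0$. By definition of $\ell$, we have on $\T$
\begin{equation}\label{eq:heis}
t\,\gamma\,t^{-1}=t^{\ell(\gamma)}\,\gamma,\qquad t\in T,\ \gamma\in\Lambda'.
\end{equation}
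Let $T'\subset T$ be the annihilator of $\ell(\Lambda')$, a finite group. Together with the image of $\Gamma_0$ it generates a finite subgroup $\Gamma\subset K$, which acts on $\T/\Lambda'$.

The odd endomorphism $i\,c(v)$ of $\T/\Lambda'$ is invertible for $v\ne0$. It thus defines a compactly supported twisted $K$-theory class on $\UU/\Lambda'$. Push it forward along the finite covering of the tubular neighborhood, and extend by zero, to get $b_\lambda\in K^0_\Gamma(G,\A)$.

\begin{definition}
For $x\in K_0^G(G,\A)$, let $m_\lambda(x)\in\Z$ be the invariant part of the pairing $\la b_\lambda,x\ra\in R(\Gamma)$.
\end{definition}

\subsection{An index on the covering}\label{subsec:index}
Given a cycle $(M,\Phi,\F)$, let
\[ Y=M\times_G\UU\ \xrightarrow{(\phi,\psi)}\ \t\times\t^\perp \]
be the fiber product. It is a $\Lambda$-covering of an open subset of $M$. The bundle $\W=\T\otimes_\A\F$ is a graded module of finite rank over $\Cl(TY\oplus\t^\perp)$, with actions of $K$ and $\Lambda'$. The endomorphism $\theta=i\,c(\psi)$ anti-commutes with $c(TY)$ and has square $|\psi|^2$. By naturality of the pairing, $\la b_\lambda,\Phi_*[M]\ra$ is the $\Gamma$-index of the elliptic symbol $i\,c(p)+\theta$ on $Y/\Lambda'$.

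Cut $Y$ along a regular level of $|\psi|$ and attach a cylinder, along which $\phi$ and $\psi$ are constant. Choose a metric and a Clifford connection that are invariant under $K$ and $\Lambda'$, and of product form on the cylinder. Let $D$ be the Dirac operator on $\W$. The anti-commutator $\{D,\theta\}$ is a bounded bundle endomorphism. For large $s$, the Callias-type operator $D+s\theta$ on $Y/\Lambda'$ is Fredholm, and its index is that of the symbol above (see e.g.\ \cite{Bu}).

\begin{lemma}\label{lem:four}
The map $u\mapsto\sum_{\gamma\in\Lambda'}\gamma u$ extends to a unitary isomorphism
\[ L^2(Y,\W)^T\to L^2(Y/\Lambda',\W)^{T'}. \]
It commutes with $\Gamma_0$, with $D$, and with $T\times\Lambda'$-invariant bundle endomorphisms.
\end{lemma}
\begin{proof}
Let $u$ be $T$-invariant with compact support. By \eqref{eq:heis}, the section $\gamma u$ has weight $\ell(\gamma)$. These translates are thus $T'$-invariant and mutually orthogonal. The squared norm of their sum over $Y/\Lambda'$ is $\sum_\gamma(u,\gamma u)=\|u\|^2$, so the map is isometric.

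Suppose $v$ is orthogonal to its range, and lift $v$ to $Y$. Then the $T$-invariant Fourier component of $v$ vanishes. Translating by $\Lambda'$, so do all components with weights in $\ell(\Lambda')$. There are no others, as $v$ is $T'$-invariant. Hence $v=0$. The last assertion is clear on compactly supported smooth sections, which are a core for $D$.
\end{proof}

Taking $\Gamma_0$-invariants, we obtain for large $s$
\begin{equation}\label{eq:index}
m_\lambda(\Phi_*[M])=\on{index}\big(D+s\theta\ \text{ on }L^2(Y,\W)^K\big).
\end{equation}

\section{Quantization commutes with reduction}
In this Section, $M$ is a compact q-Hamiltonian space with a pre-quantization $\E$, possibly of higher rank, and $\F=\Sp\otimes\E$. We keep the notation of Section \ref{sec:mult}. Put $Z=\{\phi=0,\psi=0\}\cong\Phi^{-1}(a)$.

\subsection{The deformation}
Let $\bar\phi=\phi/\sqrt{1+|\phi|^2}$, and define the vector field $\kappa(y)=\bar\phi(y)_Y(y)$. Both $\kappa$ and $\nabla\kappa$ are bounded. For $0<\epsilon\le1$, put
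\[ D_s=D-is\,c(\kappa)+s\epsilon\,\theta. \]

\begin{lemma}\label{lem:fred}
For large $s$, the operator $D_s$ on $L^2(Y,\W)^K$ is Fredholm, with index $m_\lambda(\Q(M))$.
\end{lemma}
\begin{proof}
Since $\theta$ anti-commutes with $c(\kappa)$, for all $s'\in\R$ we have
\[ (D-is'c(\kappa)+s\epsilon\theta)^2\ge s^2\epsilon^2|\psi|^2-Cs. \]
For large $s$, the right hand side is at least $1$ on the cylinder. Let $\chi$ be an invariant function with compact support modulo $\Lambda'$. By Lemma \ref{lem:four} and the Rellich lemma, $\chi$ is $D$-compact on $L^2(Y,\W)^K$. Hence these operators are Fredholm. They depend on $s'$ through a bounded perturbation, so the index is given by \eqref{eq:index}.
\end{proof}

\begin{lemma}\label{lem:gain}
Let $y\in Y$ with $\psi(y)=0$ be fixed by $\beta=\phi(y)$. Then the mean weight $r_y$ of $\W_y$ satisfies
\[ \la r_y,\beta\ra+|T_yY|_\beta-|\t^\perp|_\beta\ \ge\ |\beta|^2. \]
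\end{lemma}
\begin{proof}
Let $X'$ be the cross-section at $a\exp\beta$. By Lemma \ref{lem:cross} and the Kostant condition, $r_y$ is the sum of $r(\beta)$ and the mean weight of $\Sp_{X'}$ at $y$. By \eqref{eq:cx},
\[ \la r_y,\beta\ra\ge\la r(\beta),\beta\ra-|T_yX'|_\beta. \]
Furthermore $|T_yY|_\beta=|T_yX'|_\beta+|\g|_\beta-|\h(\beta)|_\beta$ and $|\t^\perp|_\beta=|\g|_\beta$. So the left hand side is at least $\la r(\beta),\beta\ra-|\h(\beta)|_\beta$. Now use Proposition \ref{prop:mono} and \eqref{eq:r0}.
\end{proof}

\begin{proposition}\label{prop:est}
Let $O_1$ be a $K$-invariant neighborhood of $Z$. There exist $\epsilon,c>0$ such that for large $s$,
\[ \|D_su\|^2\ge cs\,\|u\|^2 \]
for all compactly supported $K$-invariant sections $u$ vanishing on $O_1$.
\end{proposition}
\begin{proof}
For $\xi\in\t$, write its action on sections as $\nabla_{\xi_Y}+\mu(\xi)$, with $\mu(\xi)$ a bundle endomorphism. On $T$-invariant sections we have $\nabla_\kappa=-\mu(\bar\phi)$. Hence $D_s^2$ agrees on such sections with
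\[ P_s=D^2+s^2(|\kappa|^2+\epsilon^2|\psi|^2)+s\big(R+\epsilon\{D,\theta\}\big), \]
where, in a local orthonormal frame $e_j$,
\[ R=-i\sum_jc(e_j)c(\nabla_{e_j}\kappa)-2i\mu(\bar\phi). \]
We will bound $P_s$ from below on arbitrary sections supported in each set of a finite cover of $Y\setminus O_1$. Since $D^2=\nabla^*\nabla+O(1)$, a partition of unity $\sum\chi_j^2=1$ with bounded gradients combines these bounds at a cost $O(1)$.

By \eqref{eq:heis}, $\mu-2\pi i\,\ell(\phi)$ is $\Lambda'$-periodic, hence bounded. By \eqref{eq:pos} we get $R\ge4\pi|\phi||\bar\phi|-C$. Thus $P_s\ge s$ on a region $|\phi|>R_0$. Where $|\kappa|^2+|\psi|^2$ is bounded away from zero, the term in $s^2$ dominates. It remains to consider the compact set $Z'$ of points $y\notin O_1$ with $|\phi|\le R_0$, $\psi=0$ and $\kappa=0$.

Let $y\in Z'$ and $\beta=\bar\phi(y)\neq 0$. Then $\nabla\kappa|_y=-A_1+A_2$, where $A_1$ is the action of $\beta$ on $T_yY$, and $A_2(v)=(d\bar\phi(v))_Y(y)$. As $\bar\phi$ is $T$-invariant, $A_2$ takes values in $\ker A_1$ and vanishes on its orthogonal complement. Therefore
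\[ \on{tr}|\nabla\kappa|=\on{tr}|A_1|+\on{tr}|A_2|,\qquad \on{tr}|A_1|=8\pi\,|T_yY|_\beta. \]
At $y$, the endomorphism $\mu(\beta)$ is the sum of three terms: the spin lift $\frac14\sum c(e_j)c(A_1e_j)$ for $T_yY$, the spin lift for $\t^\perp$, and $2\pi i\la r_y,\beta\ra$. The singular value decomposition shows that $\|\sum c(e_j)c(Ae_j)\|\le\on{tr}|A|$ for any $A$. Hence
\begin{equation}\label{eq:R}
R(y)\ge-\tfrac12\on{tr}|A_1|-\on{tr}|A_2|+4\pi\big(\la r_y,\beta\ra-|\t^\perp|_\beta\big).
\end{equation}
By polar decomposition of $\nabla\kappa|_y$, there is a vector field $v$ near $y$ with $|v|=|\kappa|$ and $\on{div}v(y)=\on{tr}|\nabla\kappa|$. Expanding $\|\nabla u+s\,v\otimes u\|^2\ge0$ gives, for $u$ supported near $y$,
\begin{equation}\label{eq:osc}
\|\nabla u\|^2+s^2\big\||\kappa|u\big\|^2\ge s\int\on{div}(v)\,|u|^2.
\end{equation}
By Lemma \ref{lem:gain} and homogeneity in $\beta$, the sum of $\on{div}v(y)$ and the right hand side of \eqref{eq:R} is at least $4\pi|\phi(y)||\bar\phi(y)|$. This is bounded below on $Z'$ by some $3c_0>0$. Choose $\epsilon$ with $\epsilon\|\{D,\theta\}\|\le c_0$. Then \eqref{eq:R} and \eqref{eq:osc} give $P_s\ge c_0s-C$ on a neighborhood of $y$ that is independent of $s$. Finitely many such neighborhoods cover $Z'$.
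\end{proof}

\subsection{The local contribution}
\begin{proposition}\label{prop:local}
$m_\lambda(\Q(M))=\Q(M_\lambda)$.
\end{proposition}
\begin{proof}
Let $X$ be the cross-section at $a$. The map
\[ (x,v)\mapsto\exp\big((\Ad_a^{-1}-1)^{-1}v\big).x \]
identifies a small $H$-invariant neighborhood $O$ of $Z$ in $X\times V$ with a neighborhood of $Z$ in $Y$. We take $O$ to be the interior of a compact manifold with boundary. Put $\nu=\Phi_X(x)+v$. Then
\begin{equation}\label{eq:nu}
\phi+\psi=\nu+O(|\nu|^2).
\end{equation}
The space $N=G\times_H(X\times V)=(T^*G\times X)\qu H$ is Hamiltonian, with moment map induced by $\nu$. The manifold $P=G\times_KO$ fibers over an open subset of $N$, with fiber $H/K$.

Identifying $\t^\perp$ with the tangent space to $G/K$, the bundle $\W$ becomes a $G$-equivariant Clifford module over $P$. By Lemma \ref{lem:cross} and \eqref{eq:T},
\begin{equation}\label{eq:W}
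\W|_O\cong\Sp_X\otimes\LL_\lambda\otimes S_V\otimes\wedge\n.
\end{equation}
This is the product of $\Sp_N\otimes\LL_\lambda$ with the Dolbeault module of the fibers.

The map $\bar\phi+\epsilon\psi$ induces an equivariant map $\Psi^\epsilon\colon P\to\g$. Its vector field $\Psi^\epsilon_P$ has components $\kappa$ along $O$ and $-\epsilon\psi$ along $G/K$, so its zero set is independent of $\epsilon$. By \eqref{eq:nu}, we may choose $O$ so small that every convex combination $\Psi$ of $\Psi^1$ and $\nu$ has $B(\nu,\Psi)>0$ outside $G\times_KZ$. By \eqref{eq:perp} for $N$, after shrinking $O$ further, all the vector fields $\Psi_P$ vanish only on $G\times_KZ$. Hence the transversally elliptic symbols $c(p-\Psi^\epsilon_P)$ and $c(p-\nu_P)$ are homotopic.

We now compare $D_s$ with this symbol. Choose invariant neighborhoods $Z\subset O_1\Subset O_2\Subset O$, and $\epsilon$ as in Proposition \ref{prop:est}. Give $O$ a complete invariant metric that agrees with the given one on $O_2$, and let $D_P$ be the resulting Dirac operator on $P$. By Braverman's theorem \cite[Theorems 2.9 and 5.5]{Br}, there are admissible functions $f\ge1$, equal to $1$ over $O_2$, and the operators
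\[ D_s'=D_P-is\,c(f\Psi^\epsilon_P),\qquad s>0, \]
have the same $G$-index as the symbol $c(p-\Psi^\epsilon_P)$. Admissibility means that $f^2|\Psi^\epsilon_P|^2$ dominates at infinity the coefficient of $s$ in $(D_s')^2$, acting on invariant sections. Thus, for large $s$, we have $\|D'_su\|^2\ge s\|u\|^2$ for invariant $u$ vanishing over $O_1$.

The $G$-invariant sections over $P$ are the $K$-invariant sections over $O$. On these, $D_s'$ agrees over $O_2$ with $D_s$, up to a bundle endomorphism independent of $s$. Add a compactly supported extension of this endomorphism to $D_s$; this affects neither its index nor Proposition \ref{prop:est}. By Lemmas \ref{lem:fred} and \ref{lem:glue}, $m_\lambda(\Q(M))$ is the invariant part of the index of $c(p-\nu_P)$.

The component of $\nu_P$ along the fibers $H/K$ can be deformed to zero, since its projection $\nu_N$ vanishes only on the zero level. By \eqref{eq:W}, the symbol becomes the product of $c(p-\nu_N)$ with the fiberwise Dolbeault symbol. The Dolbeault index of $H/K$ is the trivial representation of $H$. By multiplicativity of the index \cite{At}, we obtain $\Q(N\qu G,\LL_\lambda)$.

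Finally, by the induction theorem \cite{At}, this is the $H$-invariant index of the restricted symbol on $X\times V$. On its support $v=0$, so it is homotopic to the product of $c(p-\kappa_X)$ with the Bott symbol of $S_V$ on $V$. The latter has the trivial representation as its index. The result is $\Q(X\qu H,\LL_\lambda)$.
\end{proof}

\begin{theorem}\label{th:qr}
Let $G$ be a compact Lie group with a level $\Ap$. The classes $\tau_\lambda$ are a $\Z$-basis of $K_0^G(G,\A)$, with dual basis $m_\lambda$. For every compact pre-quantized q-Hamiltonian $G$-space,
\[ \Q(M)=\sum_\lambda\Q(M_\lambda)\,\tau_\lambda. \]
\end{theorem}
\begin{proof}
Apply Proposition \ref{prop:local} to the conjugacy class of a label $\lambda'=(\Co',\pi')$. If $\Co'\ne\Co$, the quotient is empty. If $\Co'=\Co$, then $X$ is a point and $\LL_\lambda=\on{Hom}(\pi,\pi')$. In both cases $m_\lambda(\tau_{\lambda'})=\delta_{\lambda\lambda'}$. So the $\tau_\lambda$ are a basis of a direct summand, and by Theorem \ref{th:fht} this summand is the whole group. The formula now follows from Proposition \ref{prop:local}.
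\end{proof}

In particular, $m_\lambda$ does not depend on the choices made in Section \ref{sec:mult}.

\section{Localization}
We return to an arbitrary compact $G$-manifold $M$, with an equivariant Morita morphism $(\Phi,\F)\colon(M,\Cl(TM))\da(G,\A)$ and an equivariant vector bundle $E$. Let $\Q(M,E)$ be the class of the cycle $\F\otimes E$. Our aim is to compute $m_\lambda(\Q(M,E))$ from fixed point data.

\subsection{Regular elements}
Call $g\in G$ \emph{regular} if $\g^g$ is abelian. Only such elements contribute:

\begin{lemma}\label{lem:sing}
If $g\in\Gamma$ is not regular, the character $\la b_\lambda,x\ra$ vanishes at $g$, for all $x$.
\end{lemma}
\begin{proof}
The value at $g$ factors through $K_\bullet^{\la g\ra}(G,\A)\otimes_{R(\la g\ra)}\C$, where $R(\la g\ra)\to\C$ is evaluation at $g$. By the localization theorem \cite[Section 2.3]{M}, we may replace $G$ by $G^g$. The resulting group is computed by a spectral sequence (cf.\ \cite{FHTc}). It starts from the homology of $G^g$ with coefficients in a flat complex line bundle, and its first differential is cap product with the real DD class of $\A$.

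Each component of $G^g$ is a translate of the connected compact group $G^g_0$. If the flat bundle on a component is non-trivial, its homology vanishes. Otherwise, recall that $H^\bullet(G^g_0,\C)$ is an exterior algebra on the primitive classes. The DD class is the Cartan class of a positive definite form. It is primitive, and non-zero since $\g^g$ is not abelian. So the differential is exact.
\end{proof}

For $w\in K/T=\pi_0(H)$, let $\Sigma_w$ be the set of $T$-conjugacy classes of those $g\in wT$ whose action on $\T$ commutes with $(\Lambda')^w$. The $T$-conjugacy classes in $wT$ form a torsor for $T/(1-w)T$, whose character group is $(\Lambda^*)^w$. By \eqref{eq:heis}, $\Sigma_w$ is a coset of the annihilator of $\ell((\Lambda')^w)$, so that
\[ |\Sigma_w|=\big[(\Lambda^*)^w:\ell((\Lambda')^w)\big]. \]
Let $\Sigma_w^{\on{reg}}$ be the subset of regular classes. For $g$ representing such a class, put
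\[ \q_g=(1-\Ad_g)\t^\perp,\qquad\Delta(g)={\det}_\R\big((1-\Ad_g)|_{\q_g}\big), \]
\[ Z_g=\big\{(m,\zeta)\in M^g\times\t^w/(\Lambda')^w\ \big|\ \Phi(m)=a\exp\zeta\big\}. \]
Thus $Z_g$ is the zero level of $\psi\colon Y^g/(\Lambda')^w\to(\t^\perp)^g$.

\begin{lemma}\label{lem:trans}
This map has $0$ as a regular value. Hence $Z_g$ is a compact manifold.
\end{lemma}
\begin{proof}
Let $b=a\exp\zeta$ with $\zeta\in\t^w$. The vector fields generated by $\g^g$ are tangent to $M^g$. Their images under $d\Phi$ span $(1-\Ad_b^{-1})\g^g$, the complement of $\g^g\cap\g_b$ in $\g^g$. It suffices to show that $\g^g\cap\g_b=\t^w$.

An element $\xi$ of this intersection commutes with $\t^w$, since $\g^g$ is abelian. So it is fixed by $\Ad_a$, and lies in $\h$. As $w$ preserves a chamber, $\t^w$ contains an element that is regular in $\h$. Hence $\xi\in\t$.
\end{proof}

\subsection{Localization formula}
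Let $F$ be a component of $Z_g$, and $\nu_F$ the restriction to $F$ of the normal bundle of $M^g$ in $M$. By Lemma \ref{lem:trans}, the spinor module $\D\otimes_\A\F$ along $F$ is a module for
\[ TM\oplus\t^\perp=(TF\oplus\nu_F\oplus\q_g)\oplus(\t^\perp)^g\oplus(\t^\perp)^g. \]
Remove the last two summands by their standard spinor module, as for $V\oplus V$. This leaves a $\Spin_c$-structure on $TF\oplus\nu_F\oplus\q_g$, on which any lift $\hat g\in\widehat K$ acts. Let $\LL_F$ be its line bundle, and $\chi_\pi$ the character of $\pi$. With the characteristic classes of \cite[Section 5.3]{M}, put
\[ \Q(F,g)=\overline{\chi_\pi(\hat g)}\int_F\frac{\widehat A(F)\,\on{Ch}(E,g)\,\on{Ch}(\LL_F,\hat g)^{1/2}}{D_\R(\nu_F\oplus\q_g,\,g)}. \]
This is the Atiyah-Segal-Singer contribution of $F$ for the Dirac operator on the total space of $\nu_F\oplus\q_g$, with coefficients in $\pi^*\otimes E$. It is independent of the lift.

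\begin{theorem}\label{th:fix}
Let $G$ be any compact Lie group. For every label $\lambda=(G.a,\pi)$, the coefficient of $\tau_\lambda$ in $\Q(M,E)$ is
\[ \frac1{|\pi_0(G_a)|}\sum_{w\in\pi_0(G_a)}\frac1{|\Sigma_w|}\sum_{g\in\Sigma_w^{\on{reg}}}\Delta(g)\sum_{F\subset Z_g}\Q(F,g). \]
\end{theorem}
\begin{proof}
Let $I\in R(\Gamma)$ be the index on $Y/\Lambda'$ from Section \ref{subsec:index}. By Lemma \ref{lem:four}, its $T'$-invariant part is a virtual representation of $K/T$. Choosing representatives $n_w$ in the image of $\Gamma_0$, we have
\begin{equation}\label{eq:avg}
m_\lambda(\Q(M,E))=\frac1{|\pi_0(H)|}\sum_w\frac1{|T'|}\sum_{g\in n_wT'}I(g).
\end{equation}
By Lemma \ref{lem:sing}, we may restrict the sum to regular $g$. The fixed point set of $g$ is
\[ (Y/\Lambda')^g=\coprod_{\gamma\in\Lambda'/(1-w)\Lambda'}Y^{\gamma g}/(\Lambda')^w. \]
By the fixed point theorem \cite{AS}, $I(g)=\sum_\gamma I(\gamma,g)$, where $I(\gamma,g)$ is the integral of the local index density of $\gamma g$ over the corresponding part.

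We claim that only $\gamma=0$ survives the sum over $g$. Let $t\in T$ annihilate $\ell((1-w)\Lambda')$. Then $t\,w(t)^{-1}\in T'$, so conjugation by $t$ permutes the regular elements of $n_wT'$. All data on $Y$ are $T$-invariant. Hence \eqref{eq:heis} gives
\[ I(\gamma,g)=t^{\ell(\gamma)}\,I(\gamma,tgt^{-1}). \]
If $\gamma\notin(1-w)\Lambda'$, the injectivity of $\ell$ lets us choose $t$ with $t^{\ell(\gamma)}\neq1$. Then $\sum_gI(\gamma,g)=0$, as claimed.

For the same reason, $I(0,g)$ depends only on the $T$-conjugacy class of $g$. The image of $T'$ in $T/(1-w)T$ has annihilator $(\Lambda^*)^w\cap\ell(\Lambda')=\ell((\Lambda')^w)$. So $n_wT'$ maps onto $\Sigma_w$, with fibers of equal size. The average over $n_wT'$ in \eqref{eq:avg} is therefore $|\Sigma_w|^{-1}\sum_{g\in\Sigma_w^{\on{reg}}}I(0,g)$.

In the $K$-theoretic form of the fixed point theorem, $I(0,g)$ is found by restricting the symbol $i\,c(p)+\theta$ to $Y^g/(\Lambda')^w$, dividing by $\lambda_{-1}$ of the complexified normal bundle, and evaluating the index at $g$. By Lemma \ref{lem:trans} and the Thom isomorphism, this reduces to a sum over the components $F\subset Z_g$. The numerator for $F$ is the same as for the Dirac operator on $\nu_F\oplus\q_g$. The denominator for that operator has the additional factor $\lambda_{-1}(\q_g\otimes\C)(g)=\Delta(g)$. Hence $I(0,g)=\Delta(g)\sum_F\Q(F,g)$.
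\end{proof}

\section{Examples}
\subsection{Simply connected groups}
Let $G$ be simply connected, at level $k$. All centralizers are connected, so $K=T$, and we may take $\Gamma_0=\{1\}$ and $\Lambda'=\Lambda$. Only $w=1$ occurs, and $\Sigma_1$ is the group $T_{k+\mathsf{h}^\vee}$ of \cite{M}. For regular $t$ we have $Z_t=M^t$ and $\q_t=\t^\perp$. For $a=e$, the term of $t$ in Theorem \ref{th:fix} is the fixed point sum of \cite[Section 5.3]{M} multiplied by $\prod_{\alpha}(1-t^{\alpha})$, a product over the weights of $\n$. For the other labels, this factor is multiplied by a character, up to sign. Thus Theorem \ref{th:fix} is the finite Fourier transform of the formula in \cite{M}.

\subsection{The group $\on{SO}(3)$}
Let $a$ be a rotation by the angle $\pi$, so that $\Co=\R P(2)$ and $H=K=\on{O}(2)$. At a level where $\Co$ is pre-quantizable, there are two labels $\lambda_\pm$ over $\Co$, differing by the sign character of $\on{O}(2)$. Take $M=\Co$, with either pre-quantization. The terms with $w=1$ do not distinguish the two.

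For $w\ne1$, the set $\Sigma_w$ consists of one regular class $g$, and $Z_g=\{a\}$. Note that $a$ lies in the non-identity component of $G^g$. Both $\nu_F$ and $\q_g$ are lines on which $g$ acts by $-1$. Hence $\Delta(g)=2$ and $|\Q(F,g)|=\frac12$, with opposite signs for the two pre-quantizations. This agrees with the multiplicities $\frac12(1\pm1)$ from Theorem \ref{th:qr}.

\subsection{Twisted conjugation}
Let $G_0$ be compact and connected, with an automorphism $\varsigma$ of finite order preserving $B$, and put $G=G_0\rtimes\la\varsigma\ra$. A twisted q-Hamiltonian $G_0$-space $M$ has a moment map with values in the component $G_0\varsigma$ \cite{BY}. Then $G\times_{G_0}M$ is a q-Hamiltonian $G$-space with the same symplectic quotients. If it is compact and pre-quantized, Theorems \ref{th:qr} and \ref{th:fix} give the Riemann-Roch numbers of these quotients as sums of fixed point contributions.

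\appendix
\section{Comparison of indices}
We used the following standard form of the relative index theorem.

\begin{lemma}\label{lem:glue}
Let $D_s,D_s'$ be families of odd, self-adjoint, $K$-invariant operators of Dirac type on complete manifolds, with symbols independent of $s$. Suppose they coincide over a common invariant open set $O_2$, and let $O_1\Subset O_2$ be invariant and open. Suppose both satisfy $\|D_su\|^2\ge cs\|u\|^2$ for large $s$, for all compactly supported invariant $u$ vanishing on $O_1$. Then for large $s$ they are Fredholm on invariant sections, with the same index.
\end{lemma}
\begin{proof}
Choose invariant functions with $\chi_1^2+\chi_2^2=1$, where $\chi_1$ equals $1$ on $O_1$ and has compact support in $O_2$. Then
\[ \|D_su\|^2\ge\|D_s(\chi_2u)\|^2-C\|u\|^2\ge cs\|\chi_2u\|^2-C\|u\|^2, \]
and likewise for $D'_s$. With the Rellich lemma, this gives the Fredholm property.

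Let $\chi$ be invariant, compactly supported in $O_2$, and equal to $1$ on the support of $\chi_1$. Reverse the grading for $D'_s$, and consider the odd operator
\[ \mathbb{D}=\begin{pmatrix}D_s&b\chi\\ b\chi&-D'_s\end{pmatrix},\qquad b>0. \]
The off-diagonal entries are relatively compact, so its index is $\on{index}D_s-\on{index}D'_s$. The off-diagonal entries of $\mathbb{D}^2$ are $\pm b\,c(d\chi)$. Hence $\mathbb{D}^2\ge\min(cs,b^2)-C(1+b)$ on invariant sections. Taking first $b$ and then $s$ large, $\mathbb{D}$ is invertible.
\end{proof}

\end{document}
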